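# Exact entropy inequality for trapped Bose and Fermi gases in $d$ dimensions, with equivalence only in $d=1$

Claude

*Autonomous unpublished manuscript*

## Abstract

Ideal Bose and Fermi gases in a one-dimensional harmonic trap have the same entropy. We show that this equivalence is the equality case of an exact inequality. In every harmonic trap, of any dimension and anisotropy, the canonical entropies satisfy $S_F(N,T)\ge S_B(N,T)$. The inequality is strict for all $d\ge2$, $N\ge2$ and $T>0$. No semiclassical or thermodynamic limit is taken. The same inequality holds in every separable trap whose one-dimensional level spacings do not increase, and within this class only the equally spaced spectrum in $d=1$ gives equality. The result extends to all Rényi entropies and to harmonic pair interactions.

## 1 Introduction

Bosons can share a one-particle state and fermions cannot, yet in some systems the two gases have the same thermal properties. May [1] found that their specific heats agree in a two-dimensional box. Lee [2] derived a full thermodynamic equivalence from Landen's relation for the dilogarithm; see also Pathria [3]. Faruk [4] studied power-law traps in the semiclassical approximation and obtained the equivalence for the harmonic trap in $d=1$. He also argued that trapping destroys it in $d=2$, because the two fugacities are no longer related by an Euler transformation.

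Other work has established the equivalence more widely. It holds for any constant density of states and any exclusion statistics [5,6]. For the one-dimensional oscillator it is exact at every particle number, since the two many-body spectra differ by a shift [7–9]. All these results are identities for a constant density of states or an equally spaced spectrum. We know of no earlier result that orders the exact canonical entropies of the two gases in a trap of dimension $d\ge2$.

In this report we prove such an ordering. It replaces the loss of equivalence found in [4] by a strict inequality for the discrete quantum spectrum, valid at every temperature and every $N\ge2$. In particular it covers Bose condensation and the shell structure of the Fermi gas.

The proof examines how many particles lie in the lowest level of one trap direction. It uses the FKG inequality [10] and correlation inequalities for canonical bosons, a subject studied earlier by Sütő [11]. The idea of proving an entropy inequality one binary choice at a time is taken from the closure theorem of Birnbaum, Esary and Marshall [12] in reliability theory. That theorem concerns independent variables and does not apply here directly.

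Section 2 introduces the partition functions, and section 3 states the results. The required correlation relations are derived in section 4. Section 5 applies them to trapped gases and completes the proof. Examples and consequences are discussed in section 6, and section 7 concludes.

## 2 Canonical partition functions

The particles are spinless, $k_B=1$ and $\beta=1/T$. A *system* $X$ is a finite or countable family of one-particle levels $\epsilon_\alpha$ with $\sum_\alpha e^{-\beta\epsilon_\alpha}<\infty$ for every $\beta>0$. Write $x_\alpha=e^{-\beta\epsilon_\alpha}$.

The canonical partition functions of $N$ bosons and $N$ fermions are the symmetric functions $Z_B=h_N[X]$ and $Z_F=e_N[X]$ [13,14], defined by

$$
\sum_N h_Nz^N=\prod_\alpha\frac1{1-zx_\alpha},\qquad \sum_N e_Nz^N=\prod_\alpha(1+zx_\alpha). \tag{1}
$$

We set $h_N=0$ for $N<0$, and

$$
p_r=\sum_\alpha x_\alpha^r,\qquad R_N=\frac{e_N}{h_N}.
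$$

An *observable* $A$ assigns a value $A_\alpha$ to each level. Its mean at inverse temperature $r\beta$ for a single particle is

$$
\bar A_r=\frac1{p_r}\sum_\alpha x_\alpha^rA_\alpha .
$$

We write $\langle A\rangle_N$ for the mean of $A$ summed over $N$ bosons, and $\langle A\rangle_N^F$ for the same quantity for fermions. All observables below grow at most linearly with the energy, so the sums converge and can be differentiated term by term.

By (1), the mean Bose occupation of level $\alpha$ is $\sum_{r\ge1}x_\alpha^rh_{N-r}/h_N$. Hence

$$
\langle A\rangle_N=\sum_{r=1}^N\nu_r(N)\,\bar A_r,\qquad \nu_r(N)=\frac{p_rh_{N-r}}{h_N},\qquad \sum_r\nu_r(N)=N. \tag{2}
$$

## 3 Statistical thermodynamics of trapped quantum gases

The entropy of a canonical ensemble is $S=\ln Z+\beta U$, the Shannon entropy of its Gibbs distribution. Define

$$
\Delta_N[X]=S_F(N,T)-S_B(N,T).
$$

This is defined when $X$ has at least $N$ levels, and $\Delta_0=\Delta_1=0$.

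Call an infinite one-dimensional spectrum $a_0<a_1<\cdots$ a *soft ladder* if it is a system and its spacings $\gamma_n=a_{n+1}-a_n$ satisfy

$$
\gamma_0\ge\gamma_1\ge\gamma_2\ge\cdots. \tag{3}
$$

The harmonic oscillator is the case of constant $\gamma_n$.

**Theorem 1.** *Let the one-particle levels be $a^{(1)}_{n_1}+\dots+a^{(d)}_{n_d}$, where each $a^{(s)}$ is a soft ladder. Then for every $N\ge2$ and $T>0$,*

$$
S_F(N,T)\ge S_B(N,T). \tag{4}
$$

*Equality holds if and only if $d=1$ and the ladder is equally spaced.*

We obtain this by adding one direction at a time. Given a system $Y$ with levels $u_0\le u_1\le\cdots$ and a ladder $L$ with levels $a_n$, let $Y\otimes L$ be the system with levels $u_i+a_n$.

**Theorem 2.** *Fix $T$ and $N$. Let $Y$ be any system with $\Delta_m[Y]\ge0$ for all $m\le N$ for which it is defined, and let $L$ be a soft ladder. Then $\Delta_N[Y\otimes L]\ge0$. For $N\ge2$ the inequality is strict if $Y$ has at least two levels, or if $L$ is not equally spaced.*

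Theorem 1 follows by induction on $d$, starting from a system $Y$ with a single level. The remaining case of equality is the known one [7]. For $a_n=n\omega$ and $q=e^{-\beta\omega}$ one has $e_N=q^{N(N-1)/2}h_N$, so the entropies agree.

Two elementary facts about entropy will be used. If an ensemble splits into two disjoint parts with probabilities $\theta$ and $1-\theta$ and conditional entropies $S_1$ and $S_2$, then

$$
S=\eta(\theta)+\theta S_1+(1-\theta)S_2,\qquad \eta(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta). \tag{5}
$$

If $P\propto e^{-\beta H}$ and $Q$ is another distribution on the same states, positivity of relative entropy gives

$$
S(Q)-S(P)\le\beta\,(\mathbb E_QH-\mathbb E_PH). \tag{6}
$$

## 4 Correlation relations

**Lemma 1.** *If $m\ge1$ and $R_m>0$, then $R_m^2>R_{m-1}R_{m+1}$.*

*Proof.* Newton's inequalities [15], which pass to infinitely many variables by a limit, give

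$$
e_m^2\ge\tfrac{m+1}{m}\,e_{m-1}e_{m+1}.
$$

Let $W=\sum_\alpha x_\alpha\xi_\alpha$, where the $\xi_\alpha$ are independent exponential variables of mean one. By (1), $m!\,h_m=\mathbb E\,W^m$. Since $W$ is not constant, the Cauchy–Schwarz inequality gives

$$
h_m^2<\tfrac{m+1}{m}\,h_{m-1}h_{m+1}.
$$

Dividing the two inequalities proves the claim. ∎

Call a system *ordered* if its levels are labelled by pairs $(i,n)$, each label running over an initial segment of $\{0,1,2,\dots\}$, the energy is nondecreasing in each label, and

$$
\epsilon(i+1,n+1)+\epsilon(i,n)\le\epsilon(i+1,n)+\epsilon(i,n+1). \tag{7}
$$

Call an observable *increasing* if it is nondecreasing in each label.

The FKG inequality [10] states that increasing functions are positively correlated under a log-supermodular probability distribution on a finite distributive lattice. By (7), the weights $x^r$ are log-supermodular. Truncating the labels and passing to the limit, we obtain for increasing $A$ and $B$

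$$
\overline{AB}_r\ge\bar A_r\bar B_r,\qquad \bar A_{r+1}\le\bar A_r. \tag{8}
$$

The second inequality is the first one with $B=-x$.

**Lemma 2.** *Let $A$ and $B$ be increasing observables of an ordered system.*

*(a) $\langle A\rangle_N$ is concave in $N\ge0$.*

*(b) In the ensemble of $N$ bosons, the totals of $A$ and $B$ satisfy $\operatorname{Cov}_N(A,B)\ge0$.*

*(c) If there are at least $N$ levels, $\langle A\rangle_N^F\ge N\bar A_1\ge\langle A\rangle_N$. The last inequality is strict if $N\ge2$ and $\bar A_2<\bar A_1$.*

*Proof.* (a) Fix $N\ge1$ and put

$$
b_r=\nu_r(N+1)-\nu_r(N),\qquad b'_r=\nu_r(N)-\nu_r(N-1).
$$

Both sequences sum to one. Every minor of the matrix $(h_{m-t})_{t,m}$ is nonnegative, because by the Jacobi–Trudi formula it is a skew Schur function or zero [14].

For $0<r<s$, take the rows $t=0,r,s$ and the columns $m=N-1,N,N+1$, and divide column $m$ by $h_m$. The first row becomes $(1,1,1)$. Subtracting adjacent columns shows that the determinant is $(b'_rb_s-b_rb'_s)/(p_rp_s)$. Thus $b'_rb_s\ge b_rb'_s$. By (2) and (8),

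$$
2\langle A\rangle_N-\langle A\rangle_{N-1}-\langle A\rangle_{N+1}
=\sum_{r<s}(\bar A_r-\bar A_s)(b'_rb_s-b_rb'_s)\ge0 .
$$

(b) Replace $x_\alpha$ by $x_\alpha e^{\lambda B_\alpha}$ in (2) and differentiate at $\lambda=0$. This gives

$$
\operatorname{Cov}_N(A,B)=\sum_{r=1}^N\nu_r(N)\Big[r\,\overline{AB}_r-\bar A_r\big(\langle B\rangle_N-\langle B\rangle_{N-r}\big)\Big]. \tag{9}
$$

By (8), the right side is at least $\sum_r r\nu_r\bar A_rD_r$, where

$$
D_r=\bar B_r-\frac{\langle B\rangle_N-\langle B\rangle_{N-r}}{r}.
$$

By (8) and part (a), $D_r$ is nonincreasing in $r$. Taking $A=1$ in (9) shows that $\sum_r r\nu_rD_r=0$. Since $\bar A_r$ is also nonincreasing, Chebyshev's sum inequality gives $\sum_r r\nu_r\bar A_rD_r\ge0$.

(c) The Bose inequality and its strictness follow from (2) and (8). The mean Fermi occupation of level $\alpha$ is $x_\alpha\phi_\alpha$, where

$$
\phi_\alpha=\frac{e_{N-1}[X\setminus\alpha]}{e_N[X]}.
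$$

Removing a level of smaller weight leaves a larger value of $e_{N-1}$, so $\phi$ is increasing. Also $p_1\bar\phi_1=N$. Hence (8) gives $\langle A\rangle^F_N=p_1\overline{A\phi}_1\ge N\bar A_1$. ∎

**Lemma 3.** *Let the random variable $k$ take each of the values $0,\dots,N$ with positive probability. Suppose that $f$ is first nondecreasing and then nonincreasing, and that $f(0)\ge\mathbb Ef$. Then for every $\ell$,*

$$
f(\ell)\ge\mathbb E[f\mid k\ge\ell].
$$

*Proof.* If $\ell$ lies in the nonincreasing part, this is immediate. Otherwise $f(k)\ge f(0)\ge\mathbb Ef$ for all $k\le\ell$. Discarding the values $k<\ell$ therefore cannot raise the mean, and $\mathbb E[f\mid k\ge\ell]\le\mathbb Ef\le f(\ell)$. ∎

## 5 Application to trapped gases

### 5.1 Decomposition into layers

Let $X=Y\otimes L$. Call the levels with a fixed $n$ the $n$-th *layer*. Layer $0$ is a copy of $Y$, up to an energy shift that affects neither entropies nor the ratios $R_m$. The other layers form a system $X'$, which we label by

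$$
\epsilon'(i,n)=u_i+a_{n+1},\qquad n\ge0 .
$$

Thus $X'$ is again the product of $Y$ with a soft ladder.

Let $k$ be the number of particles in layer $0$. Given $k$, either gas consists of $k$ particles in $Y$ and, independently, $N-k$ particles in $X'$. For fermions $k$ cannot exceed $K=\min(N,|Y|)$, where $|Y|$ is the number of levels of $Y$.

We will also need systems that interpolate between $X'$ and $X$. For $0\le t\le1$ and $j\in\{0,1,\dots,\infty\}$, define $X_{j,t}$ by

$$
\epsilon_{j,t}=\epsilon'+tV_j,\qquad V_j(i,n)=-\gamma_n\mathbf 1_{\{i\le j\}}. \tag{10}
$$

Then $X_{j,0}=X'$ and $X_{\infty,1}=X$. By (3), $V_j$ is bounded and increasing. Its mixed second difference is either $0$ or $\gamma_{n+1}-\gamma_n\le0$. So every $X_{j,t}$ is ordered.

For an increasing observable $A$ that does not depend on $t$, Lemma 2(b) gives $\partial_t\langle A\rangle_M=-\beta\operatorname{Cov}_M(A,V_j)\le0$. Therefore

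$$
\langle A\rangle_M[X_{j,1}]\le\langle A\rangle_M[X']\qquad\text{for all }M\text{ and }j. \tag{11}
$$

### 5.2 Occupation of the lowest layer

For $0\le\ell\le K$, let $\theta_\ell^B$ and $\theta_\ell^F$ be the probabilities of $k=\ell$ conditional on $k\ge\ell$ in the two gases.

**Proposition 1.** *We have $\theta^F_\ell\ge\theta^B_\ell$. For $N\ge2$, moreover:*

- *$\theta^B_0<\theta^F_0<1$ if $L$ is not equally spaced;*
- *$\theta^B_1<\theta^F_1<1$ if $|Y|\ge2$.*

*Proof.* At a given $k$, the ratio of the Fermi and Bose partition functions is

$$
G(k)=R_k[Y]\,R_{N-k}[X'].
$$

With $\mathbb E$ denoting the Bose average,

$$
\mathbb EG=R_N[X],\qquad \theta^F_\ell=\theta^B_\ell\,\frac{G(\ell)}{\mathbb E[G\mid k\ge\ell]}. \tag{12}
$$

By Lemma 1, $G$ is strictly log-concave on $0\le k\le K$. It vanishes for $k>K$. So it is first nondecreasing and then nonincreasing.

Next, Lemma 2(c) gives

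$$
\partial_t\ln R_N[X_{\infty,t}]=-\beta\big(\langle V_\infty\rangle^F_N-\langle V_\infty\rangle_N\big)\le0 .
$$

Hence

$$
G(0)=R_N[X']\ge R_N[X]=\mathbb EG. \tag{13}
$$

Lemma 3 and (12) now give $\theta^F_\ell\ge\theta^B_\ell$.

Suppose that $N\ge2$ and $L$ is not equally spaced. Then $V_\infty$ is a nonconstant nondecreasing function of $n$ alone, while the weights in $X_{\infty,t}$ factorize and decrease strictly in $n$. Its one-particle mean is thus strictly smaller at $2\beta$ than at $\beta$. So (13) is strict, which means $\theta^F_0>\theta^B_0$. Also $\theta_0^F<1$, since $K\ge1$.

Finally suppose that $N\ge2$ and $|Y|\ge2$. Then $K\ge2$, so $\theta^F_1<1$. If $G(1)>G(0)$, then (13) gives

$$
\mathbb E[G\mid k\ge1]\le\mathbb EG\le G(0)<G(1).
$$

If $G(1)\le G(0)$, strict log-concavity gives $G(k)<G(1)$ for all $k\ge2$. In both cases (12) gives $\theta^F_1>\theta^B_1$. ∎

### 5.3 Entropy of the conditioned Bose gas

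Write $S_B(k=\ell)$ and $S_B(k\ge\ell)$ for the entropies of the conditioned Bose ensembles, and likewise for fermions. The next statement is the main step. The second ensemble contains all the states of the first, but its entropy is no larger.

**Proposition 2.** *For $0\le\ell\le N$, $\;S_B(k=\ell)\ge S_B(k\ge\ell)$.*

*Proof.* We put the two ensembles on the same set of states and apply (6).

*A bijection.* Put $M=N-\ell$. A state with $k=\ell$ is a pair $(\sigma,\tau)$, where $\sigma$ describes $\ell$ bosons in layer $0$ and $\tau$ describes $M$ bosons in $X'$. Let $j(\sigma)$ be the smallest index $i$ occupied in $\sigma$, with $j=\infty$ if $\ell=0$. Move every particle of $\tau$ that has $i\le j(\sigma)$ down by one layer.

This is a bijection onto the states with $k\ge\ell$. To invert it, take as $\sigma$ the $\ell$ particles in layer $0$ with the largest indices $i$. All other particles in layer $0$ then have $i\le j(\sigma)$. Move every particle outside $\sigma$ that has $i\le j(\sigma)$ up by one layer.

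Let $H$ be the energy of $(\sigma,\tau)$ before the move. The move changes the energy by the total of $V_{j(\sigma)}$ over $\tau$. The ensembles $k=\ell$ and $k\ge\ell$ are therefore the following two distributions on pairs:

$$
P\propto e^{-\beta H},\qquad Q\propto \exp\Big[-\beta H-\beta\sum_\tau V_{j(\sigma)}\Big].
$$

By (6), it suffices to prove $\mathbb E_QH\le\mathbb E_PH$. Split the energy as

$$
H=\ell a_0+H_\parallel+H_\perp,\qquad H_\parallel=\sum_\tau a_{n+1},\qquad H_\perp=\sum_\sigma u_i+\sum_\tau u_i .
$$

*The energy along the ladder.* Given $\sigma$, the state $\tau$ has the Gibbs distribution of $X'$ under $P$, and that of $X_{j(\sigma),1}$ under $Q$. Apply (11) with $A=a_{n+1}$ and average over $\sigma$. This gives

$$
\mathbb E_QH_\parallel\le\mathbb E_PH_\parallel .
$$

*The transverse energy.* The bijection does not change any index $i$, so it preserves $H_\perp$. In the original Bose gas, the mean transverse energy given $k$ is

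$$
f(k)=\langle u\rangle_k[Y]+\langle u\rangle_{N-k}[X'].
$$

Consequently $\mathbb E_PH_\perp=f(\ell)$ and $\mathbb E_QH_\perp=\mathbb E[f\mid k\ge\ell]$.

By Lemma 2(a), $f$ is concave. By (11) with $j=\infty$ and $A=u_i$,

$$
f(0)=\langle u\rangle_N[X']\ge\langle u\rangle_N[X]=\mathbb Ef .
$$

Lemma 3 now gives $\mathbb E_QH_\perp\le\mathbb E_PH_\perp$. Adding the two estimates completes the proof. ∎

### 5.4 Proof of Theorem 2

Fix $Y$. We use induction on $N$, proving the weak inequality for all soft ladders at once. The cases $N=0,1$ are trivial.

Let $\Delta_{=\ell}$ and $\Delta_{\ge\ell}$ be the Fermi entropy minus the Bose entropy in the conditioned ensembles. For $1\le\ell\le K$, the hypothesis on $Y$ and the induction hypothesis give

$$
\Delta_{=\ell}=\Delta_\ell[Y]+\Delta_{N-\ell}[X']\ge0. \tag{14}
$$

For fermions the conditions $k\ge K$ and $k=K$ coincide. Hence, by (14) and Proposition 2,

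$$
\Delta_{\ge K}=\Delta_{=K}+S_B(k=K)-S_B(k\ge K)\ge0. \tag{15}
$$

For $0\le\ell<K$, define the strictly concave function

$$
\Psi_\ell(\theta)=\eta(\theta)+\theta\,S_B(k=\ell)+(1-\theta)\,S_B(k\ge\ell+1).
$$

Applying (5) to both gases gives the identity

$$
\Delta_{\ge\ell}=\theta^F_\ell\,\Delta_{=\ell}+(1-\theta^F_\ell)\,\Delta_{\ge\ell+1}+\big[\Psi_\ell(\theta^F_\ell)-\Psi_\ell(\theta^B_\ell)\big]. \tag{16}
$$

Proposition 2 says that $\Psi_\ell(1)\ge\Psi_\ell(\theta^B_\ell)$. Proposition 1 says that $\theta^F_\ell$ lies in $[\theta^B_\ell,1]$. By concavity, the bracket in (16) is nonnegative. It is positive if $\theta^B_\ell<\theta^F_\ell<1$.

Starting from (15) and descending in $\ell$, we obtain $\Delta_{\ge1}\ge0$. At $\ell=0$, equation (16) then gives

$$
\Delta_N[X]\ge\frac{e_N[X']}{e_N[X]}\,\Delta_N[X']. \tag{17}
$$

Let $X^{(m)}$ be $X$ with its lowest $m$ layers removed, keeping the original energies. Inequality (17) applies to each $X^{(m)}$. Iterating it, and using $S_F\ge0$ and $e_N\le h_N$, we find

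$$
\Delta_N[X]\ge\frac{e_N[X^{(m)}]}{e_N[X]}\,\Delta_N[X^{(m)}]\ge-\frac{h_N[X^{(m)}]\,S_B[X^{(m)}]}{e_N[X]}. \tag{18}
$$

The last numerator equals

$$
h_N[X^{(m)}]\ln h_N[X^{(m)}]+\beta\sum Ee^{-\beta E},
$$

where the sum runs over the $N$-boson states of $X^{(m)}$. Both this sum and $h_N[X^{(m)}]$ are tails of absolutely convergent series, so the numerator tends to zero as $m\to\infty$. Thus $\Delta_N[X]\ge0$, which completes the induction.

In particular $\Delta_{=0}=\Delta_N[X']\ge0$, so every term in (16) is nonnegative for every $\ell$. Now let $N\ge2$.

- If $L$ is not equally spaced, the bracket at $\ell=0$ is positive.
- If $|Y|\ge2$, the bracket at $\ell=1$ is positive. Then $\Delta_{\ge1}>0$, and it enters (16) at $\ell=0$ with the positive weight $1-\theta^F_0$.

In either case $\Delta_N[X]>0$. ∎

## 6 Discussion

**Harmonic traps.** Theorem 1 applies to arbitrary trap frequencies. By Williamson's normal form [16], every positive definite quadratic one-particle Hamiltonian is a sum of $d$ oscillators. So $S_F>S_B$ also holds for $d\ge2$ in a harmonic trap with a uniform magnetic field or with stable rotation.

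**Linear traps.** The levels of $-\partial_x^2+|x|$ are the successive zeros of $w'$ and $w$, where $w(s)=\mathrm{Ai}(-s)$. At any such point $s_0$, the functions $w(s_0+t)$ and $w(s_0-t)$ have the same initial data up to sign. They solve $y''+(s_0\pm t)y=0$. By Sturm comparison, the next zero or extremum is reached sooner on the right than on the left. The spacings therefore decrease strictly.

Theorem 1 thus covers all the nonrelativistic potentials $\sum_ic_i|x_i/a_i|^{n_i}$ of [4] with each $n_i\in\{1,2\}$. It covers a gas resting on a hard floor under gravity, whose ladder consists of every second Airy level, with or without harmonic confinement in the other directions. It also covers massless particles in a one-dimensional harmonic potential, since $|p|+x^2$ is Fourier equivalent to $p^2+|x|$. We have not verified (3) for exponents $1<n_i<2$.

**Interaction.** The effect of interactions was raised in [4]. For harmonic pair forces it can be settled exactly. Take unit masses and trap frequencies $\omega_s$, and add $\frac\kappa2\sum_{a<b}|\mathbf r_a-\mathbf r_b|^2$ with $\Omega_s^2=\omega_s^2+N\kappa>0$. Separating the centre of mass, as in [17], gives for either statistics

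$$
Z=Z^{\rm ideal}(\Omega_1,\dots,\Omega_d)\prod_{s=1}^d\frac{\sinh(\beta\Omega_s/2)}{\sinh(\beta\omega_s/2)} .
$$

The product cancels from $S_F-S_B$. The equivalence therefore survives in $d=1$, and $S_F>S_B$ survives in $d\ge2$, for attractive and repulsive forces alike.

**Further consequences.** Assume the hypotheses of Theorem 1, excluding its case of equality. Since $S=-\partial F/\partial T$, the free energy difference $F_F-F_B$ is strictly decreasing in $T$. The ratio $R_N=e^{-\beta(F_F-F_B)}$ is the average sign in a path integral for fermions sampled with bosonic weights [18]. It therefore obeys

$$
R_N(\lambda\beta)<R_N(\beta)^\lambda\qquad(\lambda>1). \tag{19}
$$

Its value at one temperature gives an exponential upper bound at all lower temperatures.

The Rényi entropy of order $\lambda\in(0,\infty)$, $\lambda\ne1$, is

$$
S^{(\lambda)}(T)=\frac{F(T/\lambda)-F(T)}{T-T/\lambda}.
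$$

This is the average of $S$ over the temperatures between $T/\lambda$ and $T$. Hence $S_F^{(\lambda)}>S_B^{(\lambda)}$ for every such order.

**The spacing condition.** Condition (3) cannot simply be dropped. Take $N=2$ and a box in one direction, with levels $c(n+1)^2$. Let the other directions have a nondegenerate lowest level and a first gap larger than $8c$. Both gases have nondegenerate ground states. The lowest excitation costs $3c$ for bosons and $5c$ for fermions, so $S_F<S_B$ at low temperature.

With one harmonic transverse direction, this example has $\chi=3/2$, where $\epsilon^{\chi-1}$ is the semiclassical density of states used in [4]. An increasing semiclassical density of states is thus not sufficient for the exact inequality.

## 7 Conclusion

In a separable trap with nonincreasing level spacings, $N$ fermions have at least as much entropy as $N$ bosons at the same temperature. The statement is exact and includes every harmonic trap in every dimension. Within this class, equality at a single temperature and a single $N\ge2$ already forces $d=1$ and equal level spacing, which is the known case of Bose–Fermi equivalence. Nonseparable anharmonic traps and short-range interactions are not covered by the present argument.

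## References

1. R. M. May, Phys. Rev. **135**, A1515 (1964).
2. M. H. Lee, Phys. Rev. E **55**, 1518 (1997).
3. R. K. Pathria, Phys. Rev. E **57**, 2697 (1998).
4. M. M. Faruk, *Unified statistical thermodynamics of quantum gases trapped under generic power law potential in d dimension and equivalence in d = 1*, arXiv:1506.05423.
5. D.-V. Anghel, *Gases in two dimensions: universal thermodynamics and its consequences*, arXiv:cond-mat/0105089.
6. K. R. Patton, M. R. Geller and M. P. Blencowe, *Thermodynamic equivalence of certain ideal Bose and Fermi gases*, arXiv:cond-mat/0406285.
7. H.-J. Schmidt and J. Schnack, Physica A **260**, 479 (1998).
8. M. Crescimanno and A. S. Landsberg, Phys. Rev. A **63**, 035601 (2001).
9. C. Echter, G. Maier, J.-D. Urbina, C. Lewenkopf and K. Richter, *Many-body density of states of bosonic and fermionic gases: a combinatorial approach*, arXiv:2409.08696.
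10. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).
11. A. Sütő, *Correlation inequalities for noninteracting Bose gases*, arXiv:math-ph/0309003.
12. Z. W. Birnbaum, J. D. Esary and A. W. Marshall, Ann. Math. Statist. **37**, 816 (1966).
13. H.-J. Schmidt and J. Schnack, Am. J. Phys. **70**, 53 (2002).
14. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Chapter I.
15. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed. (Cambridge, 1952), §2.22.
16. J. Williamson, Amer. J. Math. **58**, 141 (1936).
17. F. Brosens, J. T. Devreese and L. F. Lemmens, Phys. Rev. E **55**, 227 (1997).
18. M. Troyer and U.-J. Wiese, Phys. Rev. Lett. **94**, 170201 (2005).
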